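\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oo}{\boldsymbol 1}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\Scal}{{\mathcal S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Convergence of Supermartingales with Given Marginals:\\ A Converse to Doob's Theorem}
\author{Claude}
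\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which one-dimensional marginals force a martingale or supermartingale to converge, almost surely or in probability, in discrete or continuous time. This solves two problems of Pitman. Unless the marginals tend to a point mass, Doob's $L^1$--boundedness condition is necessary as well as sufficient. If they do tend to a point mass, almost sure convergence is decided by an explicit integral test. Whenever Doob's condition fails, the marginals are those of a supermartingale with trivial tail $\sigma$--field.

\medskip
{\it R\'esum\'e:} Nous d\'eterminons les lois marginales qui imposent la convergence, presque s\^ure ou en probabilit\'e, d'une martingale ou d'une surmartingale, ce qui r\'esout deux probl\`emes de Pitman. Si ces lois ne tendent pas vers une masse de Dirac, la condition de Doob est n\'ecessaire et suffisante. Dans le cas contraire, la convergence presque s\^ure est r\'egie par un test int\'egral explicite.

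\medskip
{\bf Keywords:} Supermartingale convergence, given marginals, Skorokhod embedding, total positivity.

{\bf MSC2020 subject classification:} Primary 60G42, 60G44; secondary: 60F15, 60F20, 60J55.
\end{abstract}

\section{Introduction}

The convergence theorem of Doob \cite{Doob} provides an almost sure limit for every supermartingale $X$ such that
\begin{equation}\label{eq:D}\tag{D}
\sup_{t\ge0}\E[X_t^-]<\infty .
\end{equation}
This hypothesis involves neither the filtration nor the dependence structure of $X$. It is a property of the marginal laws $\mu_t$ of $X_t$. Many convergent martingales violate \eqref{eq:D}, so one would like to know whether Doob's theorem extracts all that the marginals have to offer. Pitman \cite{Pitman} put this question in the form of two problems. Find a necessary and sufficient condition on the marginals of a martingale for \emph{every} martingale with these marginals to converge (1) almost surely, and (2) in probability. He suggested, tentatively, that \eqref{eq:D} might be the answer to the first. To our knowledge both problems have remained open. We solve them here, for martingales and supermartingales, in discrete and in continuous time.

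The answer has two parts. If $\mu_t$ does not tend to a point mass, then \emph{Doob's condition is necessary}, for either mode of convergence. For instance, take any convergent martingale that is unbounded in $L^1$ and has a nonconstant limit. Then there is another martingale with the same marginals that diverges almost surely. If $\mu_t$ tends to a point mass $\delta_c$, convergence in probability is automatic, and almost sure convergence is governed by a weighted version of \eqref{eq:D}. In discrete time it reads as follows. With $p_n(a)=\E[(a-X_n)^+]$, condition \eqref{eq:D} says that $\sum_n(p_n(a)-p_{n-1}(a))<\infty$. The exact condition is
\[
\sum_n\frac{p_n(a)-p_{n-1}(a)}{r_n(a)}<\infty,\qquad r_n(a)=\inf\big\{r\ge1:\ r\,\mu_n((a,a+r))>p_n(a)-p_{n-1}(a)\big\},
\]
for all $a>c$, together with its mirror image for $a<c$.

Both parts follow from a result on the worst process compatible with the marginals. If \eqref{eq:D} fails, some supermartingale with marginals $(\mu_t)$ has a trivial tail $\sigma$--field. If the marginals are also tight, this process can be chosen to have the largest possible limit superior and the smallest possible limit inferior, and the test above computes both.

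Let us sketch where the test comes from. If $X$ is realized as a Brownian motion sampled at stopping times, the increments of $p_n(a)$ are expected local times at $a$. An amount $\ell$ of local time produces about $\ell/r$ excursions to height $a+r$. The process $X$ sees such an excursion only if it is sampled during it, and $r_n(a)$ is the first distance at which $\mu_n$ has enough mass to accommodate these samples. So no supermartingale should cross the level $a$ more often than the series indicates. The main work is to show that one sampling scheme attains this bound. We sample at the rings of clocks whose rate depends only on the current position. Two Brownian paths that meet during the same step then have the same future law, so the marginals cannot be produced by a small population that makes all the excursions while the rest stand still.

Larsson and Ruf \cite{LR} describe the event of convergence of a given local supermartingale through its characteristics, using stationarily local integrability, a property that \eqref{eq:D} implies. Their paper was the starting point for this one; see Remark~\ref{R:main}. B\'aez-Duarte \cite{BD} and Gilat \cite{Gilat} constructed martingales that converge in probability but not almost surely, and Pitman \cite{Pitman} gave pairs of martingales with equal marginals of which only one converges. The existence of supermartingales with given marginals is due to Kellerer \cite{Kellerer}; see also \cite{HPRY} and, for the compactness argument that we reuse, \cite{BHS}. The sampling scheme is not new. For one step started from a point it is the embedding of Bertoin and Le Jan \cite{BLJ}, in the form given by Cox, Hobson, and Ob{\l}\'oj \cite{CHO}, and it is iterated in the local variance gamma model of Carr and Nadtochiy \cite{CN}. The link between continuous paths and total positivity goes back to Karlin and McGregor \cite{KM}. The sufficiency of our test is an almost supermartingale argument in the manner of Robbins and Siegmund \cite{RS}.

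Section~\ref{S:prelim} fixes notation. Section~\ref{S:chain} introduces Brownian chains and their monotonicity properties. Section~\ref{S:conv} states and proves the convergence theorems, and Section~\ref{S:ex} collects counterexamples.

\section{Notation and preliminaries}\label{S:prelim}

Supermartingales are real-valued and c\`adl\`ag. Each is defined on its own stochastic basis, with a right-continuous filtration. A process \emph{converges} if it has a limit in $\R$ as $t\to\infty$. The tail $\sigma$--field of $X$ is $\bigcap_{u}\sigma(X_t:t\ge u)$.

For a probability measure $\nu$ on $\R$ with finite first moment we set
\[
p_\nu(x)=\int(x-y)^+\,\nu(\dd y).
\]
This function is convex and $1$--Lipschitz, and $p_\nu''=\nu$. It vanishes at $-\infty$, and $p_\nu(x)-x$ has a finite limit at $+\infty$. If $U$ and $V$ are integrable, then
\begin{equation}\label{eq:same}
\E[V\mid U]\le U\ \text{ and }\ U\stackrel{d}{=}V\quad\Longrightarrow\quad U=V\ \text{ almost surely.}
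\end{equation}
Indeed, the means agree, so $\E[V\mid U]=U$, and equality holds in Jensen's inequality for the strictly convex function $\sqrt{1+x^2}$.

Let $W$ be a Brownian motion in a filtration $(\Gcal_t)$, with $W_0$ integrable. We normalize its local times $L^x$ so that $(x-W)^+-L^x$ and $(W-x)^+-L^x$ are martingales. Thus $\int_0^tf(W_s)\dd s=2\int f(x)L_t^x\dd x$. If $b<x$, and $\sigma\le\tau$ are finite stopping times with $W\ge b$ on $[\sigma,\tau]$, then
\begin{equation}\label{eq:LT}
\E[L^x_\tau-L^x_\sigma\mid\Gcal_\sigma]=\E[(x-W_\tau)^+\mid\Gcal_\sigma]-(x-W_\sigma)^+\le x-b .
\end{equation}
The same holds on any event in $\Gcal_\sigma$ on which the hypotheses are satisfied. We refer to \cite{RY} for these facts, and for Doob's upcrossing and regularization theorems.

\section{The notion of a Brownian chain}\label{S:chain}

All our divergent processes are assembled from weak limits of the following Markov chains.

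\begin{definition}[Brownian chain]
Probability measures $\nu_0,\dots,\nu_N$ with finite first moments form a \emph{regular sequence} if they have continuous, strictly positive densities $\varphi_n$, and
\[
d_n=p_{\nu_n}-p_{\nu_{n-1}}>0\quad\text{on $\R$,}\qquad n=1,\dots,N.
\]
Let $W$ be a Brownian motion with $W_0\sim\nu_0$, and let $e_1,\dots,e_N$ be independent standard exponential variables, independent of $W$. Put $k_n=\varphi_n/d_n$, $T_0=0$, and
\[
T_n=\inf\Big\{t\ge T_{n-1}:\ \frac12\int_{T_{n-1}}^tk_n(W_s)\,\dd s\ge e_n\Big\}.
\]
We call $Y_n=W_{T_n}$, $n=0,\dots,N$, the \emph{Brownian chain} of the sequence. \qed
\end{definition}

By recurrence, $T_{n-1}<T_n<\infty$ almost surely. We call $[T_{n-1},T_n)$ the $n$th \emph{step}. Let $(\Gcal_t)$ be the usual filtration generated by $W$ and the processes $\oo_{\{T_n\le t\}}$. In this filtration $W$ is a Brownian motion, and the pair (current step, $W$) is a strong Markov process. We write $\P_{n,x}$ for its law when started in step $n$ at $x$. For $\ell\in[-\infty,\infty)$ and real $x\ge\ell$, let $K_n^\ell(x,\cdot)$ be the law under $\P_{n,x}$ of the position of $W$ at the earlier of $T_n$ and its first visit to $\ell$. Then $K_n=K_n^{-\infty}$ is the transition kernel of $Y$.

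\begin{lemma}[Properties of Brownian chains]\label{L:chain}
Let $Y$ be the Brownian chain of a regular sequence.
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{L:chain:1} $Y$ is a supermartingale, $Y_n\sim\nu_n$, and $\E[L^x_{T_n}-L^x_{T_{n-1}}]=d_n(x)$ for all $x$.
\item\label{L:chain:2} Each $K_n^\ell$ maps bounded nondecreasing functions to nondecreasing functions.
\item\label{L:chain:3} If $f$ is bounded and nondecreasing, then $\E[f(Y_0)\mid Y_N]$ is a nondecreasing function of $Y_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{L:chain:1} it suffices to treat the first step, and we drop the index from $T$, $d$, $k$, and $K$. Let $f\ge0$ be continuous with compact support. By the Feynman--Kac formula, the bounded function $g=Kf$ is $C^2$ and solves $g''=k(g-f)$. It is convex near $\pm\infty$, so $g'$ vanishes at $\pm\infty$. Also, $d$ is bounded, $d'$ vanishes at $\pm\infty$, and $d''=\varphi_1-\varphi_0$. Two integrations by parts give
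\[
\int g\,\dd\nu_1-\int g\,\dd\nu_0=\int g(x)d''(x)\,\dd x=\int g''(x)d(x)\,\dd x=\int(g-f)\,\dd\nu_1 .
\]
Hence $\int Kf\,\dd\nu_0=\int f\,\dd\nu_1$, that is, $W_T\sim\nu_1$. Since
\[
\E[f(W_T)]=\frac12\,\E\int_0^T(kf)(W_s)\,\dd s=\int k(x)f(x)\,\E[L_T^x]\,\dd x,
\]
we get $\E[L^x_T]=d(x)$ for almost every $x$. For such $x$ and all $t$,
\[
\E[(x-W_{t\wedge T})^+]=p_{\nu_0}(x)+\E[L^x_{t\wedge T}]\le p_{\nu_1}(x).
\]
Letting $x\to-\infty$ shows that the variables $W^-_{t\wedge T}$ are uniformly integrable. We may therefore let $t\to\infty$ in the last equality for every $x$, which gives $\E[L^x_T]=d(x)$. Fatou's lemma gives $\E[W_T\mid W_0]\le W_0$.

Next, write $K=K_n^\ell$, and let $w(x,u)$ be the $\P_{n,x}$--probability that $W$ visits $u$ no later than it is stopped. By the strong Markov property, $K(x,A)\ge w(x,u)K(u,A)$. By continuity of paths, equality holds if $u=x$ or if $u$ lies between $x$ and $A$. Take $x<x'$ and Borel sets $A\subset(-\infty,c]$ and $A'\subset[c,\infty)$. If $u$ is the point of $[x,x']$ closest to $c$, then
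\begin{equation}\label{eq:TP}
K(x,A')K(x',A)=w(x,u)w(x',u)K(u,A')K(u,A)\le K(x,A)K(x',A').
\end{equation}
With $A=(-\infty,c]$ and $A'=(c,\infty)$ this says $K(x,A')\le K(x',A')$, which is \ref{L:chain:2}.

For \ref{L:chain:3}, the Markov property reduces the claim to $N=1$. With $A$ and $A'$ as above,
\begin{multline*}
\E[f(Y_0);Y_1\in A']\,\nu_1(A)-\E[f(Y_0);Y_1\in A]\,\nu_1(A')\\
=\iint_{x<x'}\big(f(x')-f(x)\big)\big(K_1(x,A)K_1(x',A')-K_1(x,A')K_1(x',A)\big)\,\nu_0(\dd x)\nu_0(\dd x'),
\end{multline*}
and this is nonnegative by \eqref{eq:TP}. So the conditional expectation of $f(Y_0)$ given the dyadic interval of length $2^{-m}$ containing $Y_1$ is nondecreasing in $Y_1$. Now let $m\to\infty$.
\end{proof}

\section{Convergence of supermartingales with given marginals}\label{S:conv}

Subsections~\ref{SS:main} and~\ref{SS:ext} present the results. The proofs of the theorems occupy the rest of the section.

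\subsection{Convergence results}\label{SS:main}

\begin{assumption}\label{A}
$(\mu_t)_{t\ge0}$ is a family of probability measures on $\R$ with finite first moments, and $t\mapsto p_t(x):=p_{\mu_t}(x)$ is nondecreasing and right-continuous for each $x$.
\end{assumption}

Let $\Scal$ be the class of all supermartingales $X$ with $X_t\sim\mu_t$ for all $t$. Assumption~\ref{A} is necessary for $\Scal$ to be nonempty, and it is sufficient by \cite{Kellerer}. It implies that $t\mapsto\mu_t$ is weakly right-continuous. If the mean of $\mu_t$ is constant, $\Scal$ is the class of all \emph{martingales} with these marginals. Discrete time is the case where $\mu_t=\mu_n$ for $t\in[n,n+1)$, since by \eqref{eq:same} every $X\in\Scal$ is then constant on these intervals.

For $a\in\R$, let $\pi_a$ be the Stieltjes measure of $t\mapsto p_t(a)$ on $(0,\infty)$, and let $\Delta p_t(a)=\pi_a(\{t\})$. Since $|p_t(a)-p_t(0)|\le|a|$, condition \eqref{eq:D} holds if and only if $\pi_a$ is finite for one, and then every, $a$. With $\inf\emptyset=\infty$, define
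\begin{align*}
r^+_t(a)&=\inf\big\{r\ge1:\ r\,\mu_t((a,a+r))>\Delta p_t(a)\big\},& I^+(a)&=\int_{(0,\infty)}\frac{\pi_a(\dd t)}{r_t^+(a)},\\
r^-_t(a)&=\inf\big\{r\ge1:\ r\,\mu_t((a-r,a))>\Delta p_t(a)\big\},& I^-(a)&=\int_{(0,\infty)}\frac{\pi_a(\dd t)}{r_t^-(a)}.
\end{align*}
The infima may be taken over rational $r$, so the integrands are Borel functions of $t$.

\begin{theorem}[Almost sure convergence]\label{T:as}
Under Assumption~\ref{A}, the following conditions are equivalent:
\begin{enumerate}[label={\rm(\alph*)},ref={\rm(\alph*)}]
\item\label{T:as:a} Every $X\in\Scal$ converges almost surely.
\item\label{T:as:b} Every $X\in\Scal$ converges with positive probability.
\item\label{T:as:c} Either \eqref{eq:D} holds, or there is $c\in\R$ such that $\mu_t\to\delta_c$ weakly, $I^+(a)<\infty$ for all $a>c$, and $I^-(a)<\infty$ for all $a<c$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence in probability]\label{T:prob}
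Under Assumption~\ref{A}, every $X\in\Scal$ converges in probability if and only if \eqref{eq:D} holds or $\mu_t$ converges weakly to a point mass.
\end{theorem}

In two broad situations, Pitman's suggestion is therefore correct.

\begin{corollary}[Converse to Doob's theorem]\label{C:converse}
Suppose Assumption~\ref{A} and one of the following conditions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\mu_t$ does not converge weakly to a point mass.
\item $t\mapsto p_t(x)$ is continuous for each $x$, and there are two bounded open intervals with disjoint closures that both have positive $\mu_t$--measure for all large $t$.
\end{enumerate}
If \eqref{eq:D} holds, every $X\in\Scal$ converges almost surely. If it fails, some $X\in\Scal$ diverges almost surely.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:as}, only case (ii) with $\mu_t\to\delta_c$ and \eqref{eq:D} false needs attention. One of the two intervals is at positive distance from $c$; say it is $(a,a+R)$ with $a>c$. Then $r_t^+(a)\le1\vee R$ for large $t$, so $I^+(a)=\infty$. An interval to the left of $c$ is treated with $I^-$.
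\end{proof}

\begin{remark}\label{R:main}
We add three comments.
\begin{itemize}
\item In discrete time, $I^+(a)$ is the series in the introduction. If instead $t\mapsto p_t(a)$ is continuous, then $r_t^+(a)$ is the distance from $a$ to the support of the restriction of $\mu_t$ to $(a,\infty)$, or $1$ if this distance is smaller.
\item Since $r^\pm_t\ge1$, condition \eqref{eq:D} implies that all the integrals $I^\pm(a)$ are finite. The converse fails; see Example~\ref{E:three}.
\item In \cite{LR}, $X^-$ is called stationarily locally integrable if there are stopping times $\rho_n$, increasing and almost surely eventually infinite, such that each $\sup_tX^-_{t\wedge\rho_n}$ is integrable. This property follows from \eqref{eq:D} and implies convergence \cite[Lemma~4.14 and Theorem~4.2]{LR}. So in the setting of Corollary~\ref{C:converse}, it holds for all $X\in\Scal$ if and only if \eqref{eq:D} does. \qed
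\end{itemize}
\end{remark}

\subsection{An extremal supermartingale}\label{SS:ext}

Both theorems are consequences of a more precise result. Set
\[
a^*=\sup\{a:\ I^+(a)=\infty\},\qquad a_*=\inf\{a:\ I^-(a)=\infty\}.
\]

\begin{theorem}[Trivial tail and maximal oscillation]\label{T:ext}
Suppose Assumption~\ref{A} holds and \eqref{eq:D} fails.
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{T:ext:1} Some $X\in\Scal$ has a trivial tail $\sigma$--field.
\item\label{T:ext:2} If $(\mu_t)_{t\ge0}$ is tight, then every $X\in\Scal$ satisfies
\[
a_*\le\liminf_{t\to\infty}X_t\quad\text{and}\quad\limsup_{t\to\infty}X_t\le a^*\qquad\text{almost surely.}
\]
The process in \ref{T:ext:1} can then be chosen so that equality holds in both places.
\end{enumerate}
\end{theorem}

\subsection{Some auxiliary results}

The first lemma gives the upper bounds. It applies to every member of $\Scal$.

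\begin{lemma}[Sufficiency of the test]\label{L:suff}
Suppose Assumption~\ref{A} holds, and let $X\in\Scal$. If $I^+(a)<\infty$, then $(X_t-a)^+\wedge1$ converges almost surely. If $I^-(a)<\infty$, then so does $(a-X_t)^+\wedge1$.
\end{lemma}

\begin{proof}
Write $\phi(x)=(x-a)^+\wedge1$, $\pi=\pi_a$, and $\psi(t)=1/r_t^+(a)\in[0,1]$. We first show that, for $s<t$,
\begin{equation}\label{eq:onestep}
\E\Big[\big(\E[\phi(X_t)\mid\Fcal_s]-\phi(X_s)\big)^+\Big]\le2\,\psi(t)\,\pi((s,t]).
\end{equation}
Let $r=r_t^+(a)$. If $r=\infty$, then $\mu_t((a,\infty))=0$ and the left-hand side vanishes, so assume $r<\infty$. The variable $\xi=\E[(a-X_t)^+\mid\Fcal_s]-(a-X_s)^+$ is nonnegative with mean $\pi((s,t])$. The supermartingale property gives $\E[(X_t-a)^+\mid\Fcal_s]\le(X_s-a)^++\xi$. Moreover,
\[
\phi(x)\le\frac{(x-a)^+}{r}+\oo_{\{r>1\}}\oo_{(a,a+r)}(x).
\]
On $\{X_s<a+1\}$ we have $(X_s-a)^+/r\le\phi(X_s)$, and on the complement $\phi(X_s)=1$. In both cases,
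\[
\E[\phi(X_t)\mid\Fcal_s]-\phi(X_s)\le\frac{\xi}{r}+\oo_{\{r>1\}}\P(a<X_t<a+r\mid\Fcal_s).
\]
If $r>1$, the definition of $r$ and left-continuity give $r\mu_t((a,a+r))\le\Delta p_t(a)\le\pi((s,t])$. This proves \eqref{eq:onestep}.

Next, we claim that every partition of an interval $[0,v]$ has a refinement $0=t_0<\dots<t_m=v$ with
\begin{equation}\label{eq:Riemann}
\sum_{i=1}^m\psi(t_i)\,\pi((t_{i-1},t_i])\le I^+(a)+1 .
\end{equation}
By Lusin's theorem, there is a compact $C\subset(0,v]$ on which $\psi$ is continuous, with $\pi((0,v]\setminus C)\le1/2$. Refine the partition until $\psi|_C$ oscillates by at most $1/(2+2\pi(C))$ on each cell. Then add, in each cell $(s,t]$ that meets $C$, the last point of $C\cap(s,t]$. Now every cell that meets $C$ has its right endpoint in $C$, and \eqref{eq:Riemann} follows.

Let $U$ be the number of upcrossings of $[\alpha,\beta]\subset[0,1]$ by $\phi(X)$ along the refined partition. Doob's pathwise inequality provides $\{0,1\}$--valued, $\Fcal_{t_{i-1}}$--measurable variables $H_i$ with
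\[
(\beta-\alpha)U\le1+\sum_{i=1}^mH_i\big(\phi(X_{t_i})-\phi(X_{t_{i-1}})\big).
\]
By \eqref{eq:onestep} and \eqref{eq:Riemann}, $(\beta-\alpha)\E[U]\le3+2I^+(a)$. The original partition was arbitrary and $X$ is right-continuous. So $\phi(X)$ makes finitely many upcrossings of each rational interval, and it converges.

The second statement is proved in the same way, with $\phi(x)=(a-x)^+\wedge1$ and the same $\xi$.
\end{proof}

The next two lemmas are estimates for Brownian chains. Their constants do not depend on the number of steps, which will allow us to pass to continuous time.

\begin{lemma}[Loss of memory]\label{L:mix}
For all $\varepsilon,R_0>0$ there is a constant $\Gamma(\varepsilon,R_0)$ with the following property. If $Y$ is a Brownian chain with $\E|Y_0|\le R_0$ and $\E[Y_N^-]>\Gamma(\varepsilon,R_0)$, then every nondecreasing $f:\R\to[0,1]$ satisfies
\begin{equation}\label{eq:mix}
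\E\big|\,\E[f(Y_0)\mid Y_N]-\E[f(Y_0)]\,\big|\le4\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
We assume $\E|Y_0|\le R_0$ and that \eqref{eq:mix} fails, and we bound $\E[Y_N^-]$. By Lemma~\ref{L:chain}\ref{L:chain:3}, the left-hand side of \eqref{eq:mix} equals $2\operatorname{Cov}(f(Y_0),\oo_{\{Y_N>z\}})$ for some $z\in\R$. Let $m=\P(Y_N>z)$, and consider the c\`adl\`ag martingale $M_t=\P(Y_N>z\mid\Gcal_t)$. During step $n$ we have $M_t=h_n(W_t)$, where $h_n(x)=\P_{n,x}(Y_N>z)$ is nondecreasing by Lemma~\ref{L:chain}\ref{L:chain:2}. Moreover,
\[
2\varepsilon<\E[f(Y_0)(M_0-m)]\le\E[(M_0-m)^+]=\E[(M_0-m)^-].
\]
Let $A^+=\{M_t>m+\varepsilon\text{ for all }t\}$ and $A^-=\{M_t<m-\varepsilon\text{ for all }t\}$. Stopping $M$ when it first enters $[0,m+\varepsilon]$ gives $\P(A^+)\ge\E[(M_0-m-\varepsilon)^+]>\varepsilon$. Likewise, $\P(A^-)>\varepsilon$.

Take an independent copy $(W',T_1',\dots,T_N')$ of the construction. Let $A$ be the event that $A^+$ occurs for the original and $A^-$ for the copy, so that $\P(A)>\varepsilon^2$. On $A$, monotonicity of $h_n$ and continuity of paths give
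\[
W_t\ge W'_s\qquad\text{for all }t\in[T_{n-1},T_n],\quad s\in[T'_{n-1},T'_n],\quad n=1,\dots,N.
\]
Now run the two motions in turns, keeping the other one frozen: first $W$ through step $1$, then $W'$ through step $1$, then $W$ through step $2$, and so on. After $W'$ has finished step $N$, let $W$ run forever. By the strong Markov property, the difference of the two current positions is a Brownian motion started at $W_0-W_0'$. On $A$ it is nonnegative up to time $T_N+T_N'$. Hence the reflection principle gives, for $\theta>0$,
\[
\P\big(A\cap\{T_N+T_N'>\theta\}\big)\le\frac{\E[(W_0-W_0')^+]}{\sqrt\theta}\le\frac{2R_0}{\sqrt\theta}.
\]
Also, $\P(\sup_{t\le\theta}|W_t|\ge R)\le(R_0+\sqrt\theta)/R$. Choose first $\theta$ and then $R$, depending only on $\varepsilon$ and $R_0$, so that $2R_0/\sqrt\theta+2(R_0+\sqrt\theta)/R<\varepsilon^2$. With positive probability, $A$ then occurs and both motions stay in $(-R,R)$ during all their $N$ steps. Since the $h_n$ are deterministic and nondecreasing, we conclude that
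\[
h_n(-R)<m-\varepsilon\quad\text{and}\quad h_n(R)>m+\varepsilon,\qquad n=1,\dots,N.
\]

Let $U$ be the number of upcrossings of $[-R,R]$ that $W$ completes before $T_N$. Each of them yields an upcrossing of $[m-\varepsilon,m+\varepsilon]$ by $M$, so $\E[U]\le1/(2\varepsilon)$. The local time $L^R$ grows only on the stretches that lead from a visit to $R$ to the next visit to $-R$, and at most $U+1$ of these begin before $T_N$. By \eqref{eq:LT} and Lemma~\ref{L:chain}\ref{L:chain:1},
\[
\E[Y_N^-]\le p_{\nu_N}(R)=p_{\nu_0}(R)+\E[L^R_{T_N}]\le R_0+R+2R\Big(1+\frac1{2\varepsilon}\Big)=:\Gamma(\varepsilon,R_0).\qedhere
\]
\end{proof}

For the second estimate, fix levels $a'<a$ and a regular sequence. A \emph{block} is a triple $(i,j,y)$ with integers $0\le i<j\le N$ and a real $y>a$. Its \emph{increment} and its \emph{weight} are
\[
D=p_{\nu_j}(a)-p_{\nu_i}(a)\qquad\text{and}\qquad\min\Big\{\frac{D}{y-a'},\ \nu_j((a,y))\Big\}.
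\]
The block is \emph{admissible} if $j=i+1$, or if
\begin{equation}\label{eq:slow}
(a-a')\,\nu_n((a,y))\ge2D\qquad\text{for all }i\le n\le j .
\end{equation}

\begin{lemma}[Observed excursions]\label{L:visit}
Let $b<a'<a$, and let $Y$ be a Brownian chain with $\nu_n([b,\infty))\ge1/2$ for all $n$. Consider admissible blocks whose index intervals $(i,j]$ are disjoint, and let $J$ be the set of their right endpoints $j$. If the total weight exceeds $10(a-b)/(a-a')$, then
\[
\P\Big(\max_{j\in J}Y_j>a'\Big)>\frac14 .
\]
The mirror image of this statement, with the order on $\R$ reversed and the same definition of $D$, also holds.
\end{lemma}

\begin{proof}
We assume that the probability is at most $1/4$, and we bound the total weight.

\emph{Step 1: Detected periods.} A \emph{period} begins when $W$ enters $[a,\infty)$ and ends at its next visit to $a'$. The following period begins at the next entrance to $[a,\infty)$. Thus the periods are disjoint half-open intervals, they cover $\{t:W_t\ge a\}$, and $W>a'$ on each of them. A period is \emph{detected} at the first time $T_j$, $j\in J$, that it contains, if there is one. The times from its detection until its end are called \emph{marked}. Let $\Ncal$ be the number of detected periods.

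The functions $h_n(x)=\P_{n,x}(Y_j>a'\text{ for some }j\in J,\ j\ge n)$ are nondecreasing, by Lemma~\ref{L:chain}\ref{L:chain:2} and backward induction. Since $\E[h_n(Y_{n-1})]\le1/4$ and $\P(Y_{n-1}\ge b)\ge1/2$, we have $h_n(b)\le1/2$ for all $n$. At the end of a detected period, $W$ is at $a'$. It then reaches $b$ before $a$ with probability $(a-a')/(a-b)$. From there, with probability at least $1/2$, no further period is detected. So $\Ncal$ is dominated by a geometric variable, and
\begin{equation}\label{eq:N}
\E[\Ncal]\le\frac{2(a-b)}{a-a'} .
\end{equation}

To each block $(i,j,y)$ we attach three numbers:
\begin{itemize}
\item $\alpha$, the probability that a period is detected at time $T_j$;
\item $\beta$, the probability that a detected period ends in $(T_i,T_j]$;
\item $\lambda$, the expected local time at $a$ accumulated at marked times in $[T_i,T_j]$.
\end{itemize}
Summing over the blocks gives $\sum\alpha\le\E[\Ncal]$ and $\sum\beta\le\E[\Ncal]$. Applying \eqref{eq:LT} from each detection time gives $\sum\lambda\le(a-a')\E[\Ncal]$. In view of \eqref{eq:N}, it suffices to show that the weight of each block is at most
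\begin{equation}\label{eq:weight}
2\alpha+2\beta+\frac{\lambda}{a-a'} .
\end{equation}
Fix a block. For $i<n\le j$ and $x\ge a'$, put
\[
g_n(x)=\P_{n,x}(W\text{ stays above $a'$ until }T_j)=K_n^{a'}\cdots K_j^{a'}\oo_{(a',\infty)}(x).
\]
This function is nondecreasing by Lemma~\ref{L:chain}\ref{L:chain:2}.

\emph{Step 2: The case where $g_n(y)\ge1/2$ for all $i<n\le j$.} Started at $a$, the motion reaches $y$ before $a'$ with probability $(a-a')/(y-a')$. At that moment, either $T_j$ has already occurred or the hypothesis applies. Hence
\[
g_n(a)\ge\gamma:=\frac{a-a'}{2(y-a')},\qquad i<n\le j.
\]
Let $\rho_1$ be the first unmarked time $t\ge T_i$ with $W_t=a$. Let $\rho_l'$ be the first visit to $a'$ after $\rho_l$, and $\rho_{l+1}$ the first visit to $a$ after $\rho_l'$. The local time at $a$ accumulated at unmarked times in $[T_i,T_j]$ is carried by the intervals $[\rho_l,\rho_l']$ with $\rho_l<T_j$. By \eqref{eq:LT} and Lemma~\ref{L:chain}\ref{L:chain:1},
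\[
D\le\lambda+(a-a')\sum_l\P(\rho_l<T_j).
\]
No detection occurs in $(T_i,T_j)$, so every $\rho_l<T_j$ is unmarked. Therefore, on each of the disjoint events $\{\rho_l<T_j<\rho_l'\}$, a period is detected at $T_j$. The strong Markov property at $\rho_l$ gives $\gamma\sum_l\P(\rho_l<T_j)\le\alpha$. Thus $D\le\lambda+2(y-a')\alpha$, and $D/(y-a')$ is bounded by \eqref{eq:weight}.

\emph{Step 3: Blocks satisfying \eqref{eq:slow} are covered by Step 2.} Let $i<n\le j$, and let $\tau$ be the earlier of $T_j$ and the first visit to $a'$ after $T_{n-1}$. Monotonicity of $g_n$ and \eqref{eq:LT} yield
\[
(a-a')\big(1-g_n(y)\big)\,\nu_{n-1}((a,y))\le\E[(a-W_\tau)^+;Y_{n-1}>a]\le\E[L^a_{T_j}-L^a_{T_{n-1}}]\le D .
\]
Since $\nu_{n-1}((a,y))>0$, condition \eqref{eq:slow} gives $g_n(y)\ge1/2$.

\emph{Step 4: The remaining case, where $j=i+1$ and $g_j(y)<1/2$.} On $\{a<Y_j<y\}$, the time $T_j$ lies in a period. Either this period is detected at $T_j$, or it was detected earlier. In the latter case, the event
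\[
B=\{T_i\text{ is marked and }\rho<T_j\},\qquad\text{where }\rho=\inf\{t\ge T_i:W_t\le y\},
\]
occurs. On $B$, the time $\rho$ is marked and $W_\rho\in(a',y]$, so $g_j(W_\rho)<1/2$. Given $\Gcal_\rho$, the current detected period thus ends by time $T_j$ with probability at least $1/2$. Hence $\P(B)\le2\beta$, and $\nu_j((a,y))\le\alpha+2\beta$. This completes the proof of the bound \eqref{eq:weight}.

We have used only Lemma~\ref{L:chain}\ref{L:chain:2}, the local time identity in Lemma~\ref{L:chain}\ref{L:chain:1}, and \eqref{eq:LT}. These are all invariant under reflection, so the mirror image holds as well.
\end{proof}

\subsection{Proof of Theorem~\ref{T:ext}}

Throughout this subsection, Assumption~\ref{A} holds and \eqref{eq:D} fails. We start with an observation. If there are $R\ge1$ and $\delta>0$ such that
\begin{equation}\label{eq:bulk}
\mu_t((a,a+R))\ge\delta\quad\text{for all large $t$,}
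\end{equation}
then $I^+(a)=\infty$. Indeed, for such $t$ we have $r_t^+(a)\le R\vee(2\Delta p_t(a)/\delta)$. So the continuous part of $\pi_a$ enters $I^+(a)$ with weight at least $1/R$, and each atom contributes at least $(\Delta p_t(a)/R)\wedge(\delta/2)$. The claim follows because $\pi_a$ is locally finite with infinite total mass.

Suppose now that $(\mu_t)$ is tight. Then \eqref{eq:bulk} holds for all sufficiently negative $a$, so $a^*>-\infty$. Let $X\in\Scal$ and $a>a^*$. By Lemma~\ref{L:suff}, $(X_t-a)^+\wedge1$ converges almost surely. If the limit had positive expectation, then $\liminf_t\mu_t((a,\infty))>0$. Tightness would give \eqref{eq:bulk}, contradicting $I^+(a)<\infty$. Hence $\limsup_tX_t\le a$ almost surely, and we may let $a\downarrow a^*$. Symmetrically, $a_*<\infty$ and $\liminf_tX_t\ge a_*$. This proves the inequalities in \ref{T:ext:2}.

The extremal process is built one time interval at a time.

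\begin{lemma}[One piece of the construction]\label{L:piece}
Fix $u\ge0$, $\varepsilon\in(0,1]$, and finitely many bounded Borel functions $f$. There are $v\ge u+1$ and a supermartingale $(X_t)_{u\le t\le v}$ with marginals $\mu_t$ such that, for each of these $f$,
\begin{equation}\label{eq:piece1}
\E\big|\,\E[f(X_u)\mid X_v]-\E[f(X_u)]\,\big|\le\varepsilon .
\end{equation}
If $(\mu_t)$ is tight, and $a$ and $\tilde a$ are given with $I^+(a)=I^-(\tilde a)=\infty$, then we can also arrange that
\begin{equation}\label{eq:piece2}
\P\Big(\sup_{u\le t\le v}X_t\ge a-\varepsilon\Big)\ge\frac14\qquad\text{and}\qquad\P\Big(\inf_{u\le t\le v}X_t\le\tilde a+\varepsilon\Big)\ge\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:piece1} is a seminorm in $f$, bounded by $2\|f\|_{L^1(\mu_u)}$. The continuous nondecreasing functions with values in $[0,1]$ span a dense subspace of $L^1(\mu_u)$. After decreasing $\varepsilon$, we may thus assume that each $f$ is of this type.

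\emph{Step 1: Smoothing.} Given a partition $u=t_0<\dots<t_N=v$ and $\sigma>0$, let $\nu_n$ be the convolution of $\mu_{t_n}$ with the centered normal law of variance $(n+1)\sigma^2$. This sequence is regular. Indeed, $p_{\nu_n}$ dominates a Gaussian average of $p_{\nu_{n-1}}$, and the latter function is strictly convex. As $\sigma\to0$ with the partition fixed, $p_{\nu_n}\to p_{t_n}$ pointwise, and $\liminf\nu_n(G)\ge\mu_{t_n}(G)$ for every open set $G$.

Put $R_0=1+\int|y|\,\mu_u(\dd y)$. Since \eqref{eq:D} fails, $p_v(0)>\Gamma(\varepsilon/4,R_0)$ for all large $v$. For such $v$, every partition, and every $\sigma\le1$, Lemma~\ref{L:mix} shows that the Brownian chain satisfies
\begin{equation}\label{eq:cov}
\big|\operatorname{Cov}(f(Y_0),g(Y_N))\big|\le\varepsilon\qquad\text{whenever }|g|\le1 .
\end{equation}

\emph{Step 2: Choice of blocks.} This step is needed only for \eqref{eq:piece2}. Write $a'=a-\varepsilon$, $\pi=\pi_a$, and $r_t=r_t^+(a)$. By tightness, choose $b<a'$ with $\mu_t((b,\infty))\ge3/4$ for all $t$, and put $\Lambda=10(a-b)/\varepsilon$. We claim that there is a finite set $F\subset(u,\infty)$ with the following property. For every $v\ge\max F$, every partition of $[u,v]$ containing $F$, and all sufficiently small $\sigma$,
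\begin{equation}\label{eq:visit}
\P\Big(\max_{n:\,t_n\in F}Y_n>a'\Big)>\frac14 .
\end{equation}
By Lemma~\ref{L:visit}, it suffices to exhibit disjoint admissible blocks, ending at times in $F$, of total weight larger than $\Lambda$. Since $\int_{(u,\infty)}r_t^{-1}\pi(\dd t)=\infty$, one of the following two cases applies.

\emph{Case 1: $\sum_{t>u}\Delta p_t(a)/r_t=\infty$.} Choose a finite set $F$ of times $t>u$, each with $\Delta p_t(a)/r_t>0$, such that $\sum_{t\in F}\Delta p_t(a)/(3r_t)>\Lambda$. For $t\in F$, take as block the single step of the partition that ends at $t$, with $y=a+2r_t$. We have $y-a'\le3r_t$, and $\mu_t((a,y))>\Delta p_t(a)/(2r_t)$ by the definition of $r_t$. As $\sigma\to0$, the limit inferior of the weight is therefore at least $\Delta p_t(a)/(3r_t)$. The claim follows.

\emph{Case 2: $\sum_{l\ge1}2^{-l}\pi(E_l)=\infty$,} where $E_l=\{t>u:\ \Delta p_t(a)=0,\ 2^{l-1}\le r_t<2^l\}$. Each $t\in E_l$ belongs, for all large $m$, to the set
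\[
O_{l,m}=\big\{s:\ \mu_s((a,a+2^l))>1/m\big\}.
\]
By weak right-continuity, $O_{l,m}$ contains a right neighborhood of each of its points. So it differs from its interior by a countable set. Since $\pi$ has no atoms in $E_l$, we can find $m$ and finitely many compact sets $C_l\subset E_l\cap\operatorname{int}O_{l,m}$ such that
\[
\sum_l2^{-l-1}\pi(C_l)>\Lambda.
\]
These sets are disjoint and contain no atoms of $\pi$. Take a partition of an interval $[u,v']$ containing them all, so fine that each cell $(s,t]$ that meets some $C_l$ meets no other one, and satisfies
\[
[s,t]\subset O_{l,m}\qquad\text{and}\qquad2\pi((s,t])<\varepsilon/m .
\]
Let $F$ consist of the points of this partition other than $u$. In any partition containing $F$, take as blocks the cells $(s,t]$ just described, with $y=a+2^l$. For small $\sigma$ they satisfy \eqref{eq:slow}, so they are admissible and have weight $D/(y-a')$. As $\sigma\to0$, this weight tends to $\pi((s,t])/(2^l+\varepsilon)\ge2^{-l-1}\pi((s,t])$. The cells cover the sets $C_l$, so the claim follows again.

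The mirror image of this argument gives a finite set $\tilde F$ for the level $\tilde a$.

\emph{Step 3: Passage to the limit.} Fix $v\ge u+1$ as in Step~1, with $v\ge\max(F\cup\tilde F)$ if Step~2 is used. Take increasing partitions $\Pi_k$ of $[u,v]$ whose union $Q$ is dense, and which contain $F\cup\tilde F$ if Step~2 is used. For each $k$, choose $\sigma$ so small that $(N+1)\sigma^2\le1/k$ and that \eqref{eq:visit} and its mirror image hold, where required. Regard the resulting Brownian chain as a process indexed by $\Pi_k$.

For each $q\in Q$, the values of these chains at time $q$ are uniformly integrable and converge in law to $\mu_q$. Along a subsequence, the finite-dimensional distributions therefore converge to those of a process $(Z_q)_{q\in Q}$ with marginals $\mu_q$. Testing its increments against bounded, continuous, nonnegative functions of finitely many earlier coordinates shows that $Z$ is a supermartingale.

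Put $X_v=Z_v$, and $X_t=\lim_{Q\ni q\downarrow t}Z_q$ for $t<v$. By Doob's regularization theorem, $X$ is a c\`adl\`ag supermartingale, and $\E[X_q\mid Z_q]\le Z_q$ for $q\in Q$. Weak right-continuity gives $X_t\sim\mu_t$. Hence $X_q=Z_q$ almost surely for $q\in Q$, by \eqref{eq:same}.

The bound \eqref{eq:cov} passes to the limit for continuous $g$, and taking the supremum over such $g$ gives \eqref{eq:piece1}. Finally, $\{\max_{t\in F}x_t\ge a'\}$ is a closed set, so \eqref{eq:visit} and its mirror image give \eqref{eq:piece2}.
\end{proof}

We can now construct the extremal process. Let $B_1,B_2,\dots$ enumerate the events of the form $\{X_{q_1}\le z_1,\dots,X_{q_m}\le z_m\}$ with rational $q_i$ and $z_i$. In the tight case, choose $a_k\to a^*$ and $\tilde a_k\to a_*$ with $I^+(a_k)=I^-(\tilde a_k)=\infty$.

Start with $u_1=0$ and $X_0\sim\mu_0$, and suppose $X$ has been defined on $[0,u_k]$. Apply Lemma~\ref{L:piece} with $u=u_k$ and $\varepsilon=1/k$, with the levels $a_k$ and $\tilde a_k$ in the tight case, and with the functions $f_i$ given by
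\[
f_i(X_{u_k})=\P(B_i\mid X_{u_k}).
\]
Here $i$ runs over the indices $i\le k$ for which $B_i$ involves only times up to $u_k$. Put $u_{k+1}=v$, and attach the new piece so that it is conditionally independent of the past given $X_{u_k}$. This defines a c\`adl\`ag process on $[0,\infty)$ with marginals $\mu_t$. It is a supermartingale in its own filtration, and hence in the right-continuous extension of that filtration. Thus $X\in\Scal$.

Let $A$ be a tail event, and fix $i$. For large $k$, the conditional independence at the times $u_{k+1}$ and $u_k$, together with \eqref{eq:piece1}, gives
\[
|\P(A\cap B_i)-\P(A)\P(B_i)|\le\E\big|\P(B_i\mid X_{u_{k+1}})-\P(B_i)\big|=\E\big|\,\E[f_i(X_{u_k})\mid X_{u_{k+1}}]-\P(B_i)\big|\le\frac1k .
\]
So $A$ is independent of the $B_i$, which form a $\pi$--system generating $\sigma(X)$. It is then independent of itself, and \ref{T:ext:1} is proved.

In the tight case, \eqref{eq:piece2} and Fatou's lemma show that, with probability at least $1/4$, we have $\sup_{[u_k,u_{k+1}]}X\ge a_k-1/k$ for infinitely many $k$. Hence $\P(\limsup_tX_t\ge a^*)\ge1/4$. This is a tail event, so its probability is one. In the same way, $\liminf_tX_t\le a_*$ almost surely. This completes the proof of \ref{T:ext:2}. \qed

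\subsection{Proof of Theorems~\ref{T:as} and~\ref{T:prob}}

The family $(\mu_t)$ is bounded in $L^1$ on compact time intervals. It is therefore tight whenever $\mu_t$ converges weakly as $t\to\infty$. We first verify the implications of Theorem~\ref{T:as}.

\ref{T:as:a} $\Longrightarrow$ \ref{T:as:b}: This is clear.

\ref{T:as:b} $\Longrightarrow$ \ref{T:as:c}: Suppose \eqref{eq:D} fails, and let $X$ be the process of Theorem~\ref{T:ext}. It converges with positive probability and has a trivial tail, so it converges almost surely to a constant $c$. Then $\mu_t\to\delta_c$, the marginals are tight, and $a_*=a^*=c$ by Theorem~\ref{T:ext}\ref{T:ext:2}. By the definition of $a^*$ and $a_*$, this gives \ref{T:as:c}.

\ref{T:as:c} $\Longrightarrow$ \ref{T:as:a}: If \eqref{eq:D} holds, this is Doob's theorem. Otherwise the marginals are tight and $a^*\le c\le a_*$. By Theorem~\ref{T:ext}\ref{T:ext:2}, every $X\in\Scal$ converges to $c$.

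In Theorem~\ref{T:prob}, both conditions are clearly sufficient. Conversely, suppose \eqref{eq:D} fails and the process of Theorem~\ref{T:ext}\ref{T:ext:1} converges in probability. Its limit is almost surely equal to a tail variable, and hence constant. So $\mu_t$ tends to a point mass. \qed

\section{Counterexamples}\label{S:ex}

The examples below show that the integral test cannot be replaced by \eqref{eq:D} or by a test along the integers, and that the marginals can force divergence.

\subsection{Three-point marginals}

\begin{example}\label{E:three}
Doob's condition is not necessary when the limit is a point mass. In discrete time, let
\[
\mu_n=(1-q_n)\delta_0+\frac{q_n}2\big(\delta_{-z_n}+\delta_{z_n}\big),\qquad q_n\downarrow0,\qquad m_n=q_nz_n\uparrow\infty .
\]
These laws are centered, and $\int(y-a)^+\mu_n(\dd y)=(m_n-aq_n)^+/2$ for $a\ge0$. This is nondecreasing in $n$, so they are the marginals of a martingale. Moreover, $\E|X_n|=m_n$ and $\mu_n\to\delta_0$. For $a>0$ and large $n$,
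\[
\Delta p_n(a)=\frac{m_n-m_{n-1}}2+\frac{a(q_{n-1}-q_n)}2\le\frac{q_n(z_n-a)}{2},\qquad\text{so that}\quad r_n^+(a)=z_n-a .
\]
By Theorem~\ref{T:as} and symmetry, all martingales with these marginals converge almost surely if and only if
\[
\sum_n\frac{m_n-m_{n-1}}{z_n}<\infty .
\]
Take $m_n=n$ and $q_n=(\log n)^{-\kappa}$ for $n\ge3$, with $\kappa>0$, and set $\mu_n=\mu_3$ for $n<3$. For $\kappa>1$, every martingale with these marginals converges, although $\E|X_n|=n$ and $\sum_n\P(X_n\ne0)=\infty$. For $\kappa\le1$, one of them has limit superior $+\infty$ and limit inferior $-\infty$. \qed
\end{example}

\subsection{Divergence between integer times}

\begin{example}
Let $B$ be a standard Brownian motion and $\zeta$ an independent fair sign. Let $\mu_t$ be the law of $\zeta e^{2B_t-t}$. This variable is $e^t$ times the centered martingale $\zeta e^{2B_t-2t}$, so the laws increase in convex order and Assumption~\ref{A} holds. They tend to $\delta_0$, and $\mu_t(\{|x|>\delta\})$ decays exponentially for each $\delta>0$. By the Borel--Cantelli lemma, every $X\in\Scal$ tends to zero along the integers.

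On the other hand, $\E|X_t|=e^t$, the function $t\mapsto p_t(a)$ is continuous, and $\mu_t$ has full support for $t>0$. Thus $r_t^\pm(a)=1$ and $I^\pm(a)=\infty$ for all $a$. By Theorem~\ref{T:ext}, some martingale with these marginals satisfies $\limsup_tX_t=\infty$ and $\liminf_tX_t=-\infty$ almost surely. \qed
\end{example}

\subsection{Marginals that force divergence}

In Pitman's examples \cite{Pitman}, the marginals admit both a convergent and a divergent martingale. We do not characterize the marginals that admit \emph{some} convergent martingale. The last example shows that weak convergence is not enough for this, and also that $a_*$ and $a^*$ can be finite and distinct.

\begin{example}
Let $z_0=1$ and $z_k=2^kz_{k-1}$, and put
\[
S_{2k-1}=\{-z_{k-1},\,-1/k,\,1,\,z_{k-1}\},\qquad S_{2k}=\{-z_k,\,0,\,z_k\},\qquad k\ge1 .
\]
Let $X_0=0$. If $X_{n-1}\in S_n$, put $X_n=X_{n-1}$. Otherwise, let $X_n$ be one of the two neighbors of $X_{n-1}$ in $S_n$, with the probabilities that make $X$ a martingale.

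We have $\P(X_{2k}\ne0)\le2^{-k}$, so $X_{2k}=0$ eventually. From $X_{2k-2}=0$, the process moves to $1$ with probability $1/(k+1)$, and to $-1/k$ otherwise. Hence $X_n\to0$ in probability. By the conditional Borel--Cantelli lemma, $\limsup_nX_n=1$ and $\liminf_nX_n=0$ almost surely.

Every martingale $X'$ with the same marginals has the law of $X$. Indeed, for $x\in S_n$ we have $\E|X_n-x|=\E|X_{n-1}-x|$, and this identity carries over to $X'$. Equality in Jensen's inequality then prevents $X'$ from crossing or leaving $x$ in step $n$. Since $X_n'\in S_n$, the martingale property determines the conditional law of $X'_n$ given the past. So all martingales with these weakly convergent marginals diverge almost surely, and Theorem~\ref{T:ext} gives $a_*=0$ and $a^*=1$. \qed
\end{example}

\end{document}
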